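\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{defn}{section}

\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Infinite $\Ll$-free sequences]{Infinite sumset-free sequences beyond the probabilistic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\ell\ge 2$ and $\epsilon>0$ we construct an infinite sequence of integers in which no nonzero difference occurs $\ell$ times and whose counting function is $\gg x^{\sqrt{\ell(\ell-1)}-(\ell-1)-\epsilon}$. For $\ell=2$ this is Ruzsa's exponent for Sidon sequences. For every $\ell\ge 3$ it improves the best known exponent. We also prove the lower bound that Cilleruelo and Tesoro proposed for infinite sequences free of sumsets with any number of summands of prescribed size.
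\end{abstract}
\maketitle

\section{Introduction}
In many problems of additive number theory the densest finite sets avoiding a configuration come from algebra. These sets are tied to one modulus, and it is hard to assemble them into an infinite sequence that is dense at every scale. We study this question when the forbidden configurations are sumsets, with the notation of Cilleruelo and Tesoro \cite{CT}.

\begin{defn}
Let $r\ge 2$ and $2\le \ell_1\le\cdots\le\ell_r$. A set $A$ of integers is $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free if there are no sets of integers $L_1,\dots,L_r$ with $|L_i|=\ell_i$ and $L_1+\cdots+L_r\subset A$. The superscript is omitted when $r=2$.
\end{defn}

Thus $A$ is $\Ll_{2,\ell}$-free exactly when each nonzero integer has at most $\ell-1$ representations as a difference of two elements of $A$. The $\Ll_{2,2}$-free sets are the Sidon sets. We write $A(x)=|A\cap[1,x]|$.

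\subsection{Infinite sequences with few repeated differences}
The largest $\Ll_{2,\ell}$-free subset of $\{1,\dots,n\}$ has $\sim\sqrt{(\ell-1)n}$ elements (see \cite{CT} for the history). Infinite sequences are necessarily thinner: they satisfy
$$\liminf_{x\to\infty}A(x)\sqrt{(\log x)/x}<\infty .$$
This is due to Erd\H os \cite{St} for $\ell=2$ and to Peng, Tesoro and Timmons \cite{PTT} in general. Erd\H os conjectured that there are nevertheless Sidon sequences with $A(x)\gg x^{1/2-\epsilon}$, and the same question is raised in \cite{CT} for every $\ell$. Two kinds of construction are available.

\begin{itemize}
\item[i)] \emph{Sidon sequences.} The greedy sequence has $A(x)\gg x^{1/3}$, and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a factor $(\log x)^{1/3}$. Ruzsa \cite{Ru} reached $x^{\sqrt2-1+o(1)}$ using logarithms of primes. Cilleruelo \cite{Ci} obtained the same exponent explicitly using discrete logarithms.

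\smallskip

\item[ii)] \emph{$\Ll_{2,\ell}$-free sequences.} A random construction with deletion \cite[Theorem 6]{CT} gives $A(x)\gg x^{\frac{\ell-1}{2\ell-1}-\epsilon}$.
\end{itemize}

As far as we know, i) has been the best result for $\ell=2,3$ and ii) for all $\ell\ge4$. Passing the probabilistic exponent is singled out as a difficulty in \cite[\S1.4]{CT}. Our main result passes it for every $\ell$.

\begin{thm}\label{thm:main}
Let $\ell\ge2$ and $\epsilon>0$. There is an infinite $\Ll_{2,\ell}$-free sequence $A$ of positive integers such that
$$A(x)\gg x^{c_\ell-\epsilon},\qquad\text{where}\quad c_\ell=\sqrt{\ell(\ell-1)}-(\ell-1).$$
\end{thm}

The exponents compare as follows.
$$
\begin{array}{c|cccccc}
\ell&2&3&4&5&6&\ell\to\infty\\ \hline
\text{i) and ii)}&0.4142&0.4142&0.4286&0.4444&0.4545&\frac12-\frac{1+o(1)}{4\ell}\\[3pt]
\text{Theorem \ref{thm:main}}&0.4142&0.4495&0.4641&0.4721&0.4772&\frac12-\frac{1+o(1)}{8\ell}
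\end{array}
$$
So the distance to the conjectured exponent $1/2$ is asymptotically halved. The theorem falls short of the conjecture itself: it does not reach $1/2$ for any fixed $\ell$, and it gives nothing new for Sidon sequences.

We take from \cite{Ru} the plan of indexing the sequence by primes and deleting a few terms, and from \cite{Ci} the use of discrete logarithms as blocks of digits. The new ingredient is a random twist: to each block we add a random linear form in all the earlier digits. Because the twist is linear, a repeated difference still produces a congruence between products of primes, and this excludes repetitions between elements of nearly the same length. Because it is random, each further representation of a difference costs a further factor in probability, provided that certain digit vectors are affinely independent. A dependence among these vectors forces an extra multiplicative congruence, and we show that it has few solutions.

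\subsection{Infinite sequences free of general sumsets}
Put
\begin{equation}\label{eq:gamma}
\gamma=\frac{\ell_1+\cdots+\ell_r-r}{\ell_1\cdots\ell_r-1}.
\end{equation}
There are $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free subsets of $\{1,\dots,n\}$ of size $n^{1-\gamma-o(1)}$ \cite[Theorem 2]{CT}. Cilleruelo and Tesoro proposed that this exponent should also be attained by infinite sequences. They proved it for $\Ll_{2,\ell}$ and for $\Ll^{(r)}_{2,\dots,2}$, and left the remaining cases open. We settle them with the same random model and a different count.

\begin{thm}\label{thm:general}
Let $r\ge2$, $2\le\ell_1\le\cdots\le\ell_r$ and $\epsilon>0$. There is an infinite $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free sequence $A$ of positive integers such that $A(x)\gg x^{1-\gamma-\epsilon}$.
\end{thm}

Section \ref{sec:lemmata} collects the auxiliary results. We prove Theorem \ref{thm:main} in section \ref{sec:main} and Theorem \ref{thm:general} in section \ref{sec:general}.

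\section{Lemmata and auxiliary results}\label{sec:lemmata}
Linear and affine independence are always understood over $\mathbb Q$.

\begin{lem}\label{lem:linear}
Let $W$ be an $m\times n$ integer matrix of rank $m$ with entries of absolute value at most $b$. Let $\theta$ be uniformly distributed in $(\Z/M\Z)^n$. Then for every $\beta\in(\Z/M\Z)^m$,
$$\mathbb P(W\theta=\beta)\le m!\,b^m M^{-m}.$$
\end{lem}
\begin{proof}
Choose a nonsingular $m\times m$ submatrix $W'$ and fix the coordinates of $\theta$ that correspond to the other columns. Let $d_1,\dots,d_m$ be the diagonal entries of the Smith normal form of $W'$. The kernel of $W'$ on $(\Z/M\Z)^m$ has $\prod_i\gcd(d_i,M)\le|\det W'|\le m!\,b^m$ elements, and this bounds the number of solutions in the remaining $m$ coordinates.
\end{proof}

\begin{lem}\label{lem:circuit}
Let $v_1,\dots,v_\ell\in\{0,\dots,b-1\}^n$ be distinct and affinely dependent. After reordering them, there are an $m$ with $3\le m\le\ell$ and nonzero integers $e_1,\dots,e_m$ such that $v_1,\dots,v_{m-1}$ are affinely independent and
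$$\sum_{i=1}^m e_i=0,\qquad \sum_{i=1}^m e_iv_i=0,\qquad |e_i|\le \ell!\,b^{\ell}.$$
\end{lem}
\begin{proof}
Let $v_1,\dots,v_m$ be a minimal affinely dependent subfamily. Two distinct points are independent, so $m\ge3$. The $m-1$ vectors $v_i-v_m$ have rank $m-2$. By Cramer's rule they satisfy a nontrivial relation whose coefficients $e_1,\dots,e_{m-1}$ are, up to sign, minors of order $m-2$. These have absolute value at most $(m-2)!\,b^{m-2}$. Put $e_m=-(e_1+\cdots+e_{m-1})$. By minimality no $e_i$ vanishes.
\end{proof}

The next lemma contains the arithmetic of the proof. We write $\Pp(X)$ for the set of primes in $(X/2,X]$.

\begin{defn}
Let $Q$ be a positive integer and let $X\ge 2Y>0$. An $m$-tuple of pairs $(p_i,u_i)\in\Pp(X)\times\Pp(Y)$ is \emph{admissible} if the $p_i$ are distinct, the $u_i$ are distinct, and
$$p_iu_k\equiv p_ku_i\pmod Q\qquad(1\le i,k\le m).$$
\end{defn}

\begin{lem}\label{lem:count}
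Let $Q$ be a product of $t\ge1$ distinct primes, all smaller than $Y/2$. Suppose that $X\ge2Y$ and $Y^2<Q$, and put $H=XY/Q$.
\begin{itemize}
\item[i)] For $m\ge2$ there are at most $XY(2H)^{m-1}$ admissible $m$-tuples, and there are none if $H<1$.
\item[ii)] Let $m\ge 3$ and let $e_1,\dots,e_m$ be nonzero integers with $\sum_i e_i=0$ and $|e_i|\le E$. The number of admissible $m$-tuples with
\begin{equation}\label{eq:relation}
u_1^{e_1}\cdots u_m^{e_m}\equiv1\pmod Q
\end{equation}
is at most $C^tH^{2m-3}X/Y$, where $C$ depends only on $m$ and $E$.
\end{itemize}
\end{lem}
\begin{proof}
For an admissible tuple write $p_iu_k-p_ku_i=Qh_{ik}$. If $i\ne k$, the prime $p_i$ is different from $p_k$ and from $u_i$. Hence $0<|h_{ik}|\le H$, and in particular $H\ge1$.

i) There are at most $XY$ choices for $(p_1,u_1)$ and at most $2H$ for each $h_{1i}$. These determine $u_i$ modulo $u_1$, because $p_1u_i\equiv Qh_{1i}\pmod{u_1}$. Since $u_1>Y/2$ and $u_i\in(Y/2,Y]$, they determine $u_i$, and then also $p_i$.

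ii) Put $h=h_{12}$, and for $3\le i\le m$ put $\alpha_i=h_{i2}$ and $\beta_i=h_{1i}$. Expanding the definitions we find
\begin{equation}\label{eq:cramer}
hu_i=\alpha_iu_1+\beta_iu_2,\qquad hp_i=\alpha_ip_1+\beta_ip_2 .
\end{equation}
We fix the $2m-3$ nonzero integers $h,\alpha_i,\beta_i$ and count the tuples that give rise to them.

Let $z$ be the class of $u_1/u_2$ modulo $Q$, and let $q$ be a prime factor of $Q$ that does not divide $h\beta_3\cdots\beta_m$. From \eqref{eq:relation}, \eqref{eq:cramer} and $\sum_ie_i=0$ we obtain
$$z^{e_1}\prod_{i=3}^m\left(\frac{\alpha_iz+\beta_i}{h}\right)^{e_i}\equiv1\pmod q .$$
As a rational function of $z$ over $\mathbb F_q$, the left side has degree at most $mE$. It is not constant, since it has order $e_1\ne0$ at $z=0$. So $z$ lies in one of at most $mE$ classes modulo $q$. Using the trivial bound $q$ for the other prime factors of $Q$, the number of possible classes $z$ modulo $Q$ is at most
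$$(mE)^t\gcd(Q,h)\prod_{i=3}^m\gcd(Q,\beta_i).$$

The class $z$ determines $(u_1,u_2)$. Indeed $u_1u_2'\equiv u_1'u_2\pmod Q$ is an equality because $Y^2<Q$, and then $u_1\ne u_2$ forces $(u_1,u_2)=(u_1',u_2')$. Next, the equation $p_1u_2-p_2u_1=Qh$ determines $p_1$ modulo $u_1$, which leaves at most $X/Y+1\le2X/Y$ choices for $(p_1,p_2)$. The other pairs are given by \eqref{eq:cramer}.

It remains to sum over $h,\alpha_i,\beta_i$. Each of these $2m-3$ variables contributes a factor at most
$$\sum_{0<|\nu|\le H}\gcd(Q,\nu)\le\sum_{d\mid Q}d\cdot\frac{2H}{d}=2^{t+1}H,$$
and the bound follows.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm:general}. The first statement is \cite[Lemma 2.2]{CT}.

\begin{lem}\label{lem:AP}
If $L_1+\cdots+L_r$ contains no three-term arithmetic progression, then it has $|L_1|\cdots|L_r|$ elements.
\end{lem}
\begin{proof}
Suppose that $x=\sum_i x_i=\sum_i x_i'$ with $x_i,x_i'\in L_i$ and $d=x_k-x_k'\ne0$. Exchanging the $k$-th terms of the two sums shows that $x-d$ and $x+d$ also belong to the sumset.
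\end{proof}

\begin{lem}\label{lem:balanced}
Let $\gamma$ be as in \eqref{eq:gamma}. For integers $0\le m_i\le\ell_i-1$ we have
$$(1+m_1)\cdots(1+m_r)-1\le(m_1+\cdots+m_r)/\gamma .$$
\end{lem}
\begin{proof}
We may assume that some $m_i$ is positive. The quotient $\big(\prod_i(1+m_i)-1\big)/\sum_im_i$ equals $1/\gamma$ when $m_i=\ell_i-1$ for all $i$, so it is enough to check that it does not decrease when some $m_k$ is increased by $1$. This adds $1$ to the denominator and $V=\prod_{i\ne k}(1+m_i)$ to the numerator. Hence we need $V(1+m_k)-1\le V\sum_im_i$. That is clear if $\sum_{i\ne k}m_i\ge1$, and otherwise $V=1$ and the two sides are equal.
\end{proof}

\begin{thm}[Behrend \cite{Be}]\label{thm:behrend}
Every interval of $n$ integers has a subset of size $n^{1-o(1)}$ without three-term arithmetic progressions.
\end{thm}

\section{Infinite $\Ll_{2,\ell}$-free sequences}\label{sec:main}
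\subsection{The construction}
Fix $\ell\ge2$, an integer $b\ge4$ and a real number $c$ with $0<c<c_\ell$. Note that $c<1/2$. We put $\lambda=(1-c)/c$. Since $(1-c_\ell)/c_\ell=\sqrt{\ell/(\ell-1)}$, we have
\begin{equation}\label{eq:lambda}
\lambda^2>\frac{\ell}{\ell-1}\qquad\text{and}\qquad\lambda^{\ell-1}>1+c .
\end{equation}
The second inequality follows from the first: for $\ell=2$ we have $\lambda>\sqrt2>1+c$, and for $\ell\ge3$ we have $\lambda^{\ell-1}>(1+\frac1{\ell-1})^{(\ell-1)/2}\ge\frac32$. In this section all constants and all $o(1)$ terms may depend on $\ell$, $b$ and $c$.

For each $j\ge1$ choose a prime $q_j\in(b^j/2,b^j]$ and a primitive root modulo $q_j$. Let $\ind_j$ be the corresponding discrete logarithm, with values in $\Z/(q_j-1)\Z$. Put
$$Q_k=q_1\cdots q_k,\qquad n_k=1+2+\cdots+k,\qquad \Pp_k=\Pp(Q_k^c).$$
Then $Q_k=b^{n_k(1+o(1))}$, and $C^k=Q_k^{o(1)}$ for every constant $C\ge1$. By the prime number theorem $|\Pp_k|=Q_k^{c+o(1)}$.

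Take $k_0$ such that $Q_k^c/2>q_k$ and $Q_{k+1}^c\ge2Q_k^c$ for all $k\ge k_0$. The sets $\Pp_k$ with $k\ge k_0$ are disjoint, and we only use primes that belong to one of them. We say that $p\in\Pp_k$ has \emph{level} $k$. Such a prime does not divide $Q_k$.

Let $\theta_1,\theta_2,\dots$ be independent random vectors, with $\theta_j$ uniform in $(\Z/(q_j-1)\Z)^{n_{j-1}}$ and $n_0=0$. For $p\in\Pp_k$ we define integers $y_j(p)$ and vectors $v_j(p)\in\{0,\dots,b-1\}^{n_j}$ for $1\le j\le k$. We start with the empty vector $v_0(p)$ and put
\begin{equation}\label{eq:twist}
y_j(p)\equiv\ind_j(p)+\langle\theta_j,v_{j-1}(p)\rangle\pmod{q_j-1},\qquad 0\le y_j(p)<q_j-1 .
\end{equation}
We write $y_j(p)$ in base $b$ with exactly $j$ digits, allowing leading zeros, and append them to $v_{j-1}(p)$ to form $v_j(p)$. Thus $v_j(p)$ depends only on $p$ and $\theta_1,\dots,\theta_j$.

Finally we define
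$$a_p=\sum_{i\ge1}w_i(p)(4b)^{i-1},\qquad
w_i(p)=\begin{cases}b+v_k(p)_i&\text{if }i\le n_k,\\0&\text{if }i>n_k,\end{cases}$$
and we write $w(p)$ for the sequence $(w_i(p))_{i\ge1}$. The integer $a_p$ has exactly $n_k$ digits in base $4b$.

\subsection{Properties of the construction}
The first lemma holds for every choice of the vectors $\theta_j$.

\begin{lem}\label{lem:congruence}
Let $p_1,\dots,p_m$ have levels at least $t$ and let $e_1,\dots,e_m$ be integers. If $\sum_ie_iv_t(p_i)=0$, then $\prod_ip_i^{e_i}\equiv1\pmod{Q_t}$.
\end{lem}
\begin{proof}
Let $j\le t$. Both $y_j(p)$ and $v_{j-1}(p)$ are linear functions of $v_t(p)$, with coefficients that do not depend on $p$. So \eqref{eq:twist} gives $\sum_ie_i\ind_j(p_i)\equiv0\pmod{q_j-1}$, which is the claim modulo $q_j$.
\end{proof}

In particular the map $p\mapsto v_k(p)$ is injective on $\Pp_k$, since two primes of level $k$ that are congruent modulo $Q_k$ are equal. Hence the integers $a_p$ are all distinct.

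\begin{defn}
Let $k_0\le t<s$. The primes $p_1,\dots,p_m\in\Pp_s$ are \emph{$t$-aligned} if $v_t(p_1),\dots,v_t(p_m)$ are affinely independent and
$$y_j(p_1)=\cdots=y_j(p_m)\qquad(t<j\le s).$$
\end{defn}

\begin{lem}\label{lem:aligned}
For $2\le m\le\ell$, the probability that given primes $p_1,\dots,p_m\in\Pp_s$ are $t$-aligned is at most $Q_s^{o(1)}(Q_t/Q_s)^{m-1}$ as $s\to\infty$, uniformly in $t$ and in the primes.
\end{lem}
\begin{proof}
Fix $\theta_1,\dots,\theta_t$ so that the vectors $v_t(p_i)$ are affinely independent, and reveal $\theta_{t+1},\dots,\theta_s$ in order. When we come to $\theta_j$, the $m-1$ vectors $v_{j-1}(p_i)-v_{j-1}(p_1)$, $2\le i\le m$, are already known. They are linearly independent, because their restrictions to the first $n_t$ coordinates are. By \eqref{eq:twist}, the equalities $y_j(p_i)=y_j(p_1)$ prescribe their inner products with $\theta_j$. By Lemma \ref{lem:linear} these equalities have conditional probability at most $Cq_j^{-(m-1)}$, where $C=\ell!\,(2b)^\ell$. We multiply over $t<j\le s$ and use $C^s=Q_s^{o(1)}$.
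\end{proof}

An \emph{obstruction} is a family of $\ell$ distinct pairs of primes $(p_i,u_i)$ such that
$$a_{p_1}-a_{u_1}=\cdots=a_{p_\ell}-a_{u_\ell}>0 .$$
Its \emph{height} is the largest level of a prime that appears in it.

\begin{lem}\label{lem:shape}
In an obstruction, the sequence $w(p_i)-w(u_i)$ does not depend on $i$. Moreover, every obstruction is of one of two types:
\begin{itemize}
\item[i)] \emph{pure}: for each $i$, the primes $p_i$ and $u_i$ have the same level $k_i$;
\item[ii)] \emph{mixed}: there are $t<s$ such that $p_i\in\Pp_s$ and $u_i\in\Pp_t$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
All digits $w_i(p)$ are smaller than $2b$. So there are no carries in base $4b$ on either side of $a_{p_i}+a_{u_k}=a_{p_k}+a_{u_i}$, which gives the first assertion.

Let $p\in\Pp_s$ and $u\in\Pp_t$ with $a_p>a_u$. Then $t\le s$, and $|w_i(p)-w_i(u)|\ge b$ holds exactly when $n_t<i\le n_s$. Hence $w(p)-w(u)$ shows whether $t=s$, and it determines $t$ and $s$ when they differ.
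\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The following two lemmas say that the obstructions can be destroyed at a small cost. In them $\kappa>0$ is a constant depending only on $\ell$ and $c$, and $s$ is sufficiently large.

\begin{lem}\label{lem:pure}
There is a random set $D_s\subset\Pp_s$ that contains a prime from every pure obstruction of height $s$ and satisfies $\E|D_s|\le Q_s^{c-\kappa}$.
\end{lem}

\begin{lem}\label{lem:mixed}
There is a random set $D_s'\subset\Pp_s$ that contains a prime from every mixed obstruction of height $s$ and satisfies $\E|D_s'|\le Q_s^{c-\kappa}$.
\end{lem}

Let us first deduce the theorem. Since $|\Pp_s|=Q_s^{c+o(1)}$, Markov's inequality gives
$$\mathbb P\big(|D_s\cup D_s'|>|\Pp_s|/2\big)\le Q_s^{-\kappa+o(1)} .$$
The sum of these bounds converges. So there are an $s_0$ and a choice of $\theta_1,\theta_2,\dots$ such that $|D_s\cup D_s'|\le|\Pp_s|/2$ for all $s\ge s_0$. For this choice we take
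$$A=\bigcup_{s\ge s_0}\big\{a_p:\ p\in\Pp_s\setminus(D_s\cup D_s')\big\}.$$
The primes that remain form no obstruction, so $A$ is $\Ll_{2,\ell}$-free.

Given a large $x$, define $s$ by $(4b)^{n_s}\le x<(4b)^{n_{s+1}}$. As $n_{s+1}\sim n_s$, we get
$$A(x)\ge|\Pp_s|/2=b^{n_s(c+o(1))}=x^{c\frac{\log b}{\log(4b)}+o(1)} .$$
Theorem \ref{thm:main} follows by choosing $c$ close to $c_\ell$ and $b$ large.

\subsubsection{Proof of Lemma \ref{lem:pure}}
Order the pairs of a pure obstruction of height $s$ so that $k_1\le\cdots\le k_\ell=s$. Let $D_s$ be the set of the primes $p_\ell$ obtained in this way. There are at most $s^\ell=Q_s^{o(1)}$ choices for the levels, so we may fix them. Write $N_i=Q_{k_i}$ and $N=N_\ell$.

By Lemmas \ref{lem:shape} and \ref{lem:congruence} there are integers $h_i$ with
\begin{equation}\label{eq:chain}
p_iu_{i+1}-p_{i+1}u_i=h_iN_i\qquad(1\le i<\ell).
\end{equation}
We have $p_i\ne u_i$, so $h_i=0$ would imply $(p_i,u_i)=(p_{i+1},u_{i+1})$. Therefore
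$$1\le|h_i|\le N_i^{c-1}N_{i+1}^c,$$
and there are no obstructions with these levels unless
\begin{equation}\label{eq:gap}
N_{i+1}\ge N_i^{\lambda}\qquad(1\le i<\ell).
\end{equation}
We assume \eqref{eq:gap} from now on. In particular $k_1<s$.

Next we count the solutions of \eqref{eq:chain} with $p_i,u_i\in\Pp_{k_i}$, $p_i\neq u_i$ and $h_i\ne0$. There are at most $N_1^{2c}$ choices for $(p_1,u_1)$. Given $(p_i,u_i)$ and $h_i$, the prime $u_{i+1}$ is determined modulo $u_i$. So it can be chosen in at most $2(N_{i+1}/N_i)^c$ ways, and it determines $p_{i+1}$. Summing over $h_i$, each pair has at most $4N_{i+1}^{2c}/N_i$ successors. The number of solutions is therefore at most
$$4^{\ell}\,\frac{(N_1\cdots N_\ell)^{2c}}{N_1\cdots N_{\ell-1}} .$$

If a solution is an obstruction, then $w(p_\ell)-w(u_\ell)=w(p_1)-w(u_1)$ is nonzero and is supported on the first $n_{k_1}$ coordinates. This means that $p_\ell,u_\ell$ are $k_1$-aligned, which by Lemma \ref{lem:aligned} has probability at most $N^{o(1)}N_1/N$. So the expected number of obstructions with the given levels is at most
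\begin{equation}\label{eq:pure}
N^{2c-1+o(1)}\,N_1\prod_{i=1}^{\ell-1}N_i^{2c-1}.
\end{equation}

Put $\mu=\lambda^{\ell-1}$. By \eqref{eq:gap} we have $N_i\ge N_1^{\lambda^{i-1}}$ and $N_1\le N^{1/\mu}$. Since $1-2c=c(\lambda-1)$,
$$N_1\prod_{i=1}^{\ell-1}N_i^{2c-1}\le N_1^{1-c(\mu-1)}\le\max\big\{1,\ N^{\frac{1+c}{\mu}-c}\big\}.$$
Thus the exponent of $N$ in \eqref{eq:pure} is at most
$$c-\min\Big\{1-c,\ 1-\frac{1+c}{\mu}\Big\}+o(1),$$
and the minimum is positive by \eqref{eq:lambda}. \qed

\subsubsection{Proof of Lemma \ref{lem:mixed}}
There are fewer than $s$ choices for the lower level $t$, so it is enough to construct the required set for each $t$, with a bound that is uniform in $t$. We put
$$N=Q_s,\quad Q=Q_t=N^{\tau},\quad R=N/Q,\quad X=N^c,\quad Y=Q^c,\quad H=XY/Q .$$
The hypotheses of Lemma \ref{lem:count} hold, by the choice of $k_0$ and because $c<1/2$. We note that
\begin{equation}\label{eq:HR}
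\frac HR=\frac{XY}{N},\qquad \frac{H^2}{R}=(NQ)^{2c-1}\le1 .
\end{equation}

Consider a mixed obstruction with levels $t$ and $s$. The map $p\mapsto a_p$ is injective, so the $p_i$ are distinct and the $u_i$ are distinct. By Lemma \ref{lem:shape}:
\begin{itemize}
\item[(a)] the vectors $v_t(p_1),\dots,v_t(p_\ell)$ are obtained from the distinct vectors $v_t(u_1),\dots,v_t(u_\ell)$ by a single translation;
\item[(b)] $y_j(p_1)=\cdots=y_j(p_\ell)$ for $t<j\le s$.
\end{itemize}
By (a) and Lemma \ref{lem:congruence}, the pairs $(p_i,u_i)$ form an admissible tuple. By Lemma \ref{lem:count} we may therefore assume $H\ge1$, that is,
\begin{equation}\label{eq:tau}
\tau\le1/\lambda .
\end{equation}

We distinguish three cases. In each of them we show that the obstruction contains a tuple of a certain kind, and we bound the expected number of tuples of that kind. The set $D_s'$ receives the prime $p_1$ of every such tuple.

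\medskip

\noindent\emph{Case 1: $\tau\le1/2$.} By (a) and (b), the first two pairs form an admissible $2$-tuple in which $p_1,p_2$ are $t$-aligned. By Lemma \ref{lem:count} i), Lemma \ref{lem:aligned} and \eqref{eq:HR}, the expected number of such tuples is at most
$$N^{o(1)}XY\,\frac HR=X\,N^{c+2c\tau-1+o(1)}\le X\,N^{2c-1+o(1)} .$$

\medskip

\noindent\emph{Case 2: $\tau>1/2$ and the vectors $v_t(u_i)$ are affinely independent.} The obstruction is then an admissible $\ell$-tuple in which $p_1,\dots,p_\ell$ are $t$-aligned. By the same two lemmas, \eqref{eq:HR} and \eqref{eq:tau}, the expected number of such tuples is at most
\begin{align*}
N^{o(1)}XY\Big(\frac HR\Big)^{\ell-1}&=X\,N^{\ell c\tau-(\ell-1)(1-c)+o(1)}\\
&\le X\,N^{c(\ell/\lambda-(\ell-1)\lambda)+o(1)} .
\end{align*}
Here $\ell/\lambda-(\ell-1)\lambda<0$ by \eqref{eq:lambda}.

\medskip

\noindent\emph{Case 3: $\tau>1/2$ and the vectors $v_t(u_i)$ are affinely dependent.} We reorder the pairs and choose $m$ and $e_1,\dots,e_m$ as in Lemma \ref{lem:circuit}. The first $m$ pairs form an admissible tuple, and it satisfies \eqref{eq:relation} by Lemma \ref{lem:congruence}. By (a) and (b), the primes $p_1,\dots,p_{m-1}$ are $t$-aligned.

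The number of choices for $(m,e_1,\dots,e_m)$ is bounded. For each choice, the set of admissible $m$-tuples satisfying \eqref{eq:relation} does not depend on the vectors $\theta_j$. So by Lemma \ref{lem:count} ii), Lemma \ref{lem:aligned} and \eqref{eq:HR}, the expected number of these tuples in which $p_1,\dots,p_{m-1}$ are $t$-aligned is at most
\begin{align*}
N^{o(1)}\,\frac{H^{2m-3}X}{Y}\,R^{-(m-2)}&=N^{o(1)}\Big(\frac{H^2}{R}\Big)^{m-2}\frac{X^2}{Q}\\
&\le X\,N^{c-\tau+o(1)}\le X\,N^{c-1/2+o(1)} .
\end{align*}

\medskip

Each of the three bounds is $X=N^c$ times a negative power of $N$ that does not depend on $t$. This proves the lemma and completes the proof of Theorem \ref{thm:main}. \qed

\section{Infinite $\Ll$-free sequences with summands of arbitrary size}\label{sec:general}
\subsection{Proof of Theorem \ref{thm:general}}
Put $m=\sum_i(\ell_i-1)$ and $T=\ell_1\cdots\ell_r$, so that $\gamma=m/(T-1)<1$. We may assume that $\epsilon$ is so small that $\alpha=\gamma+\epsilon/2<1$. Following \cite{GR} and \cite{CT}, we choose a random subset of a set without arithmetic progressions.

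For $k\ge1$, Theorem \ref{thm:behrend} provides a set of integers $B_k\subset[4^k,\frac54\cdot4^k]$ of size $4^{k(1-o(1))}$ with no three-term progression. The union $B$ of these sets has none either. Indeed, if $x<y<z$ were a progression in $B$ with $z\in B_k$, then $y>4^k/2$ would give $y\in B_k$, and then $x=2y-z\ge\frac34\cdot4^k$ would give $x\in B_k$. Let $S$ contain each $\nu\in B$ independently with probability $\nu^{-\alpha}$.

\begin{lem}\label{lem:minimum}
For each $z_0\ge1$, the expected number of sumsets $L_1+\cdots+L_r\subset S$ with $|L_i|=\ell_i$ and least element $z_0$ is $O(z_0^{-\alpha-3\epsilon/2})$.
\end{lem}

Assume the lemma, and let $A$ be obtained from $S$ by removing the least element of every sumset of this kind contained in $S$. Then $A$ is $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free.

The variable $|S\cap B_k|$ has mean $\mu_k=4^{k(1-\alpha-o(1))}$ and variance at most $\mu_k$. So it is smaller than $\mu_k/2$ with probability at most $4/\mu_k$. By Lemma \ref{lem:minimum}, the number of elements removed from $B_k$ has mean $O(4^{k(1-\alpha-3\epsilon/2)})$. So it exceeds $\mu_k/4$ with probability $O(4^{-k\epsilon})$. Both bounds are summable in $k$, and by the Borel--Cantelli lemma we almost surely have $|A\cap B_k|\ge\mu_k/4$ for all large $k$. Hence
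$$A(x)\ge x^{1-\alpha-o(1)}\gg x^{1-\gamma-\epsilon},$$
as required.

\begin{proof}[Proof of Lemma \ref{lem:minimum}]
Write the sumset as $z_0+L_1'+\cdots+L_r'$ with $\min L_i'=0$. List the nonzero elements of the sets $L_i'$ as $g_1\le\cdots\le g_m$, each labelled with the index of its set, and put $z_j=z_0+g_j$. The sumset is determined by $z_0,z_1,\dots,z_m$ and the labels, and there are at most $r^m$ choices of labels.

Let $T_j$ be the number of elements of $L_1'\times\cdots\times L_r'$ whose nonzero entries are among the first $j$ terms of the list. Then $T_0=1$ and $T_m=T$. Lemma \ref{lem:balanced} gives $T_j-1\le j/\gamma$, with equality for $j=m$.

We only need to consider sumsets contained in $B$, and by Lemma \ref{lem:AP} their $T$ sums are distinct. The $T_j-T_{j-1}$ sums that use $g_j$ and no later term of the list are at least $z_j$. So the sumset is contained in $S$ with probability at most
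$$z_0^{-\alpha}\prod_{j=1}^mz_j^{-\alpha(T_j-T_{j-1})}.$$
Summation by parts gives
$$\sum_{j=1}^m\Big(T_j-T_{j-1}-\frac1\gamma\Big)\log z_j=\sum_{j=1}^{m-1}\Big(\frac j\gamma-(T_j-1)\Big)\log\frac{z_{j+1}}{z_j}\ge0,$$
so this probability is at most $z_0^{-\alpha}(z_1\cdots z_m)^{-\alpha/\gamma}$. Since $\alpha>\gamma$, the expected number of sumsets is at most
$$r^mz_0^{-\alpha}\Big(\sum_{z>z_0}z^{-\alpha/\gamma}\Big)^m\ll z_0^{-\alpha-m(\alpha/\gamma-1)}=z_0^{-\alpha-(T-1)\epsilon/2}.$$
The lemma follows because $T\ge4$.
\end{proof}

\end{document}
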